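\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{tikz}
\usetikzlibrary{automata}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\minit}{m_{\mathrm{init}}}
\newcommand{\Dtwo}{\mathbf{\Delta}^0_2}
\newcommand{\Stwo}{\mathbf{\Sigma}^0_2}
\newcommand{\Ptwo}{\mathbf{\Pi}^0_2}
\newcommand{\lex}{\mathrm{lex}}

\title{Positional Determinacy with Finite Branching:\\ the Reach of the $1$-to-$2$-Player Lift}
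\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $1$-to-$2$-player lift says that simple strategies suffice in two-player games as soon as they suffice for each player alone. Such lifts are known for finite arenas, and for arbitrary arenas, where the proofs need infinite branching. We settle the intermediate case of finitely branching arenas. For a prefix-independent objective $W$ over finitely many colors, we show that three properties coincide:
\begin{itemize}
\item $W$ is positionally determined on one-player arenas of out-degree at most two.
\item $W$ is positionally determined on finitely branching two-player arenas.
\item $W$ is a parity objective, up to a relabeling of the colors.
\end{itemize}
This extends to chromatic memory and to objectives with finitely many residuals, where it characterizes $\omega$-regularity. The lift also holds for every $\Dtwo$ objective. In general, however, it is false: there is a $\Stwo$ objective over three colors that is positionally determined on all finitely branching one-player arenas, and that requires infinite memory in a two-player arena of out-degree two.
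\end{abstract}

\section{Introduction}

\textbf{Context: }In a game on a graph, two players called Eve and Adam move a token forever along the colored edges of an arena. Eve wins if the resulting sequence of colors belongs to a set $W\subseteq\Gamma^\omega$, the objective. In synthesis her strategy is a controller, so one wants to know when it can be positional (depending on the current vertex only), or implemented by a finite automaton that reads the colors.

A convenient answer is a \emph{$1$-to-$2$-player lift}: if such strategies suffice in arenas where one player makes all the moves, then they suffice in two-player arenas. Lifts are known at two extremes. On \emph{finite} arenas they are proved by induction on the number of edges~\cite{GZ05,BLORV22}. On \emph{arbitrary} arenas they follow from a classification. Colcombet and Niwi\'nski~\cite{CN06} showed that parity objectives are the only prefix-independent objectives that are positionally determined. Bouyer, Randour and Vandenhove~\cite{BRV23} extended this to finite memory and $\omega$-regular objectives, and Berthon and Le Roux~\cite{BLR26} recently treated arenas with colored vertices. These classifications all use a vertex with infinitely many outgoing edges.

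Most infinite arenas met in verification lie between the two extremes. The configuration graph of a pushdown system, of a counter machine, or of any deterministic system with finitely many actions is \emph{finitely branching}. Neither method applies to this class, and the class does behave differently. Discounted-sum objectives are positionally determined on it although they need not be $\omega$-regular, and so is a parity objective with infinitely many priorities~\cite{GW06,CN06}. Both the dependence on infinite branching and the limits of edge induction are pointed out in~\cite{BRV23}. To our knowledge, two basic questions about finitely branching arenas have remained open.
\begin{itemize}
\item Over finitely many colors, are parity objectives still the only prefix-independent objectives that are positionally determined?
\item Does the $1$-to-$2$-player lift hold?
\end{itemize}

\begin{figure}[ht]
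\centering
\begin{minipage}[b]{.36\textwidth}
\centering
\begin{tikzpicture}[shorten >=1pt,auto,every state/.style={minimum size=6mm}]
\node[state] (h) {};
\path[->] (h) edge[loop left] node {$ab$} (h)
          (h) edge[loop above] node {$ab^2$} (h)
          (h) edge[loop right] node {$ab^3$} (h);
\node at (0,-0.7) {$\cdots$};
\end{tikzpicture}

(a) A hub-cycle arena
\end{minipage}\hfill
\begin{minipage}[b]{.6\textwidth}
\centering
\begin{tikzpicture}[shorten >=1pt,auto,node distance=1.7cm,every state/.style={minimum size=6mm}]
\node[state] (0) {};
\node[state] (1) [right of=0] {};
\node[state] (2) [right of=1] {};
\node[state] (3) [right of=2] {};
\node (4) [right of=3] {$\cdots$};
\path[->] (0) edge node[below] {$a$} (1) (1) edge node[below] {$a$} (2)
          (2) edge node[below] {$a$} (3) (3) edge node[below] {$a$} (4)
          (1) edge[loop above] node {$bab$} (1)
          (2) edge[loop above] node {$b^2ab^2$} (2)
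          (3) edge[loop above] node {$b^3ab^3$} (3);
\end{tikzpicture}

(b) A necklace arena
\end{minipage}
\caption{Two one-player arenas of Adam. An arrow labeled by a word stands for a path.}
\label{fig:arenas}
\end{figure}

\begin{example}\label{ex:intro}
Our running example is the set $W_0\subseteq\{a,b\}^\omega$ of words in which, for some $k$, the factor $ab^ka$ occurs infinitely often. It is positionally determined on finite arenas, where positional strategies for ``infinitely many $a$'' are optimal for both players.

\noindent\emph{With a hub.} In Figure~\ref{fig:arenas}(a), Adam wins by taking longer and longer cycles, and each of his positional strategies loses. One may try to make this arena finitely branching by merging the common prefixes of the cycles. This creates the play $ab^\omega$, which Adam wins positionally, so the argument is lost.

\noindent\emph{With a necklace.} In Figure~\ref{fig:arenas}(b), Adam wins by going once around each cycle. A positional strategy either produces $a^\omega$ or stays in one cycle forever, and loses in both cases.
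\end{example}

\textbf{Contribution: }We answer the first question positively and the second negatively, and we locate the point where the lift breaks. Write $\M$ for a finite memory that reads colors.
\begin{enumerate}
\item If $\Gamma$ is finite and $W$ is prefix-independent, the following are equivalent:
\begin{enumerate}
\item $W$ is positionally determined on necklace (one-player) arenas.\label{i:a}
\item $W$ is positionally determined on finitely branching two-player arenas.\label{i:b}
\item $W$ is a generalized parity objective.\label{i:c}
\end{enumerate}
More generally, an objective over a finite $\Gamma$ with finitely many residuals is $\omega$-regular as soon as some $\M$ suffices on necklace arenas (Theorem~\ref{thm:parity}).
\item On finitely branching arenas, the lift holds for every $\M$ if $\Gamma$ is finite and $W$ has finitely many residuals. It also holds for every $\M$ if $W$ is in $\Dtwo$ (Theorem~\ref{thm:lift}).
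\item On finitely branching arenas, the lift fails for a $\Stwo$ objective over three colors, even from positional strategies to arbitrary finite memory (Theorem~\ref{thm:fail}).
\end{enumerate}

The plan for the first result comes from Berthon and Le Roux~\cite{BLR26}. They compare only cycles that share an \emph{anchor}, test them on one-player hub-cycle arenas, and reglue anchored factors until a prescribed word appears. This lets them put priorities on the steps from one anchor to the next, which for them are pairs of colors. We take as anchors the pairs of a memory state and a residual, and we unroll the hub into a necklace. A necklace cannot concatenate arbitrary cycles, as a hub does. It can only insert cycles into a path whose winner is already known, and the main point is that this is enough.

\textbf{Outline.} Section~\ref{sec:def} fixes the notation and Section~\ref{sec:known} recalls the known lifts. The three results are proved in Sections~\ref{sec:parity}, \ref{sec:lift} and~\ref{sec:fail}. Section~\ref{sec:remarks} discusses colored vertices, determinacy and topological complexity. Sections~\ref{sec:rel} and~\ref{sec:conc} review related work and conclude.

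\section{Definitions}\label{sec:def}

Let $\Gamma$ be a non-empty set of colors, finite only when we say so. An \textbf{objective} is a set $W\subseteq\Gamma^\omega$. We give $\Gamma^\omega$ the product of the discrete topologies. Then $\Stwo$ is the class of countable unions of closed sets, $\Ptwo$ is the class of their complements, and $\Dtwo=\Stwo\cap\Ptwo$.

\begin{definition}[Arenas and plays]
An \textbf{arena} $A$ consists of a set $V=V_E\uplus V_A$ of vertices, owned by Eve and Adam respectively, and a set $E\subseteq V\times\Gamma\times V$ of edges such that some edge leaves every vertex. It is \textbf{finitely branching} if finitely many edges leave each vertex, and \textbf{binary} if at most two do. It is a \textbf{one-player} arena if one player owns all vertices.

A \textbf{history} is a finite path and a \textbf{play} is an infinite path. The \textbf{trace} of a path is its sequence of colors. Eve wins a play if its trace is in $W$, and Adam wins it otherwise.
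\end{definition}

\begin{definition}[Strategies]
A \textbf{strategy} of a player chooses an outgoing edge after each history that ends in a vertex of this player. It \textbf{wins from} $v$ if the player wins all plays from $v$ that follow it. It is \textbf{optimal} if it wins from every vertex from which some strategy of this player wins.

A \textbf{skeleton} $\M$ is a finite set $M$ with an initial state $\minit$ and an update map $M\times\Gamma\to M$. We write $mu$ for the state reached from $m$ by reading $u\in\Gamma^*$. In an \textbf{$\M$-strategy}, the choice after a history with trace $u$ depends only on its last vertex and on $\minit u$. If $|M|=1$, the strategy is \textbf{positional}.
\end{definition}

\begin{definition}[Determinacy]
The skeleton $\M$ \textbf{suffices} for a player on a class of arenas if this player has an optimal $\M$-strategy in each arena of the class. The objective $W$ is \textbf{$\M$-determined} on the class if $\M$ suffices for both players and, from every vertex of every arena of the class, one player has a winning strategy. For $|M|=1$ we say \textbf{positionally determined}.
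\end{definition}

As in~\cite{GZ05,BRV23}, one strategy has to work from all winning vertices.

\begin{definition}[Residuals and anchors]
For $q\subseteq\Gamma^\omega$ and $u\in\Gamma^*$, let $q\cdot u=\{x\in\Gamma^\omega\mid ux\in q\}$. The sets $W\cdot u$ are the \textbf{residuals} of $W$, and $W$ is \textbf{prefix-independent} if it is its own only residual.

The \textbf{anchor graph} $\D=\D(\M,W)$ has as states the pairs $(\minit u,W\cdot u)$ for $u\in\Gamma^*$. Its initial state is $(\minit,W)$. For each state $(m,q)$ and color $c$, it has a transition with color $c$ from $(m,q)$ to $(mc,q\cdot c)$. An infinite path from $(m,q)$ is \textbf{winning} if its trace is in $q$, and \textbf{losing} otherwise.
\end{definition}

Adding or removing a finite prefix does not change whether a path of $\D$ is winning. Note also that $q\subseteq q'$ implies $q\cdot u\subseteq q'\cdot u$. Complementing $W$ exchanges winning and losing paths, so every statement about Eve below has a dual about Adam.

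\begin{definition}[Parity objectives]
The objective $W$ is a \textbf{parity objective on the transitions of $\D$} if there is a map $p$ from these transitions to a finite set of natural numbers, the priorities, such that a path $e_0e_1\dots$ is winning iff $\limsup_i p(e_i)$ is even.

When $W$ is prefix-independent and $|M|=1$, the transitions of $\D$ are just the colors, and $W$ is then called a \textbf{generalized parity objective}.
\end{definition}

If $\Gamma$ and $\D$ are finite, such a map turns $\D$ into a deterministic parity automaton for $W$, so $W$ is \textbf{$\omega$-regular}.

\section{Existing results on finite and arbitrary arenas}\label{sec:known}

The only theorem on games that our three main results use is the following one.

\begin{proposition}[\cite{EJ91,Zie98}]\label{prop:parity}
Let the edges of an arena, of any size and branching, carry priorities from a finite set. Let Eve win a play iff the largest priority seen infinitely often is even. Then every vertex is winning for one of the players, and both players have optimal positional strategies.
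\end{proposition}

For comparison, here are the known lifts.
\begin{itemize}
\item If $W$ is positionally determined on finite one-player arenas, then it is so on all finite arenas~\cite{GZ05}. This is extended to skeletons in~\cite{BLORV22}.
\item If $W$ is prefix-independent and positionally determined on all one-player arenas, then it is a generalized parity objective~\cite{CN06,Kop08}.
\item If $W$ is $\M$-determined on all one-player arenas, then it has finitely many residuals and is a parity objective on the transitions of $\D$~\cite{BRV23}.
\item If $\Gamma$ is finite and $W$ is prefix-independent and positionally determined on vertex-colored hub-cycle arenas, then it is a parity objective on pairs of consecutive colors~\cite{BLR26}.
\end{itemize}
The last three proofs use the fact that any infinite concatenation of winning cycles with a common anchor is winning. This fact is read off an arena like the one in Figure~\ref{fig:arenas}(a), so we have to do without it.

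\section{Finitely branching games: parity on transitions}\label{sec:parity}

\begin{definition}[Necklace arenas]
A \textbf{necklace arena} is a one-player arena made of an infinite simple path, the \textbf{thread}, and of pairwise disjoint simple cycles, the \textbf{beads}, each of which meets the thread in exactly one vertex.
\end{definition}

In a necklace arena, all in-degrees and out-degrees are at most two.

\begin{mdframed}
\begin{theorem}\label{thm:parity}
Let $\Gamma$ be finite and let $W\subseteq\Gamma^\omega$ have finitely many residuals. If $W$ is $\M$-determined on necklace arenas, then $W$ is a parity objective on the transitions of $\D(\M,W)$. In particular, $W$ is $\omega$-regular.
\end{theorem}
\end{mdframed}

We first extract a closure property from the hypothesis. The rest of the proof is combinatorial, and we write it for an arbitrary finite graph in order to reuse it in Section~\ref{sec:remarks}.

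Let $G$ be a finite directed multigraph, whose edges we call transitions. Suppose that its infinite paths are divided into winning and losing ones, in a way that is not affected by adding or removing a finite prefix. A \textbf{cycle} is a non-empty finite path, not necessarily simple, that ends in the state where it starts. This state is its \textbf{anchor}. A cycle $\gamma$ is winning or losing according to whether $\gamma^\omega$ is.

\begin{definition}[Absorbing beads]
Winning paths \textbf{absorb beads} if the following holds. Let $\pi_0\pi_1\pi_2\dots$ be a winning path, cut into non-empty finite paths $\pi_i$. For each $i$, let $\gamma_i$ be a winning cycle anchored at the last state of $\pi_i$. Then $\pi_0\gamma_0\pi_1\gamma_1\dots$ is winning. The definition for losing paths is the same, with ``losing'' throughout.
\end{definition}

\begin{lemma}\label{lem:absorb}
If $W$ is $\M$-determined on necklace arenas, then both the winning paths and the losing paths of $\D$ absorb beads.
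\end{lemma}

\begin{proof}
By symmetry we treat winning paths. Let $\pi_i$ and $\gamma_i$ be as in the definition. After adding a prefix to $\pi_0$, we may assume that it starts in the initial state of $\D$.

Build a necklace arena of Adam whose thread starts in a vertex $v_0$ and has the trace of $\pi_0\pi_1\dots$. At the end of the part that corresponds to $\pi_i$, attach a bead with the trace of $\gamma_i$. Each $\gamma_i$ is a cycle of $\D$, so all histories from $v_0$ to a given vertex lead $\D$, and hence $\M$, to the same state. An $\M$-strategy started in $v_0$ therefore makes the same choice at each visit of a vertex. Its play has the trace of $\pi_0\pi_1\dots$ or of some $\pi_0\dots\pi_i\gamma_i^\omega$, and all these traces are in $W$.

So Adam has no winning $\M$-strategy from $v_0$, and by assumption no winning strategy at all. Thus Eve wins every play from $v_0$, including the one that goes once around each bead.
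\end{proof}

In the next five statements, we assume that both the winning and the losing paths of $G$ absorb beads. Lemmas~\ref{lem:cycles}, \ref{lem:splice} and~\ref{lem:infinite} then also hold with ``losing'' in place of ``winning''.

\begin{lemma}\label{lem:cycles}
A rotation of a winning cycle is winning. If $\alpha$ and $\beta$ are winning cycles with the same anchor, then $\alpha\beta$ is winning.
\end{lemma}

\begin{proof}
The first claim follows from $(\rho\rho')^\omega=\rho(\rho'\rho)^\omega$. For the second, take $\pi_i=\alpha$ and $\gamma_i=\beta$ for all $i$.
\end{proof}

A path is \textbf{in} a set $S$ of transitions if all its transitions belong to $S$. The next lemma plays the role of the rearrangement step of~\cite{BLR26}: it reglues cycles at shared anchors until a prescribed factor appears.

\begin{lemma}\label{lem:splice}
Assume that every transition of $S$ lies on a winning cycle in $S$. Then every non-empty finite path in $S$ is a prefix of a winning cycle in $S$.
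\end{lemma}

\begin{proof}
We use induction on the length of the path. For a single transition, rotate a winning cycle through it.

Now consider a path $\rho e$, where $\rho$ is non-empty and $e$ is a transition. There are winning cycles $\rho\alpha$ and $e\beta$ in $S$, with $\alpha$ and $\beta$ possibly empty. The rotation $\alpha\rho$ has the same anchor as $e\beta$. By Lemma~\ref{lem:cycles}, the cycle $\alpha\rho e\beta$ is winning, and so is its rotation $\rho e\beta\alpha$.
\end{proof}

\begin{lemma}\label{lem:dominant}
Every non-empty set $S$ of transitions contains a transition $e$ such that the cycles in $S$ through $e$ are all winning or all losing.
\end{lemma}

\begin{proof}
Suppose not. Then every transition of $S$ lies on a winning cycle in $S$ and on a losing cycle in $S$, so Lemma~\ref{lem:splice} and its dual both apply. Fix a state $s$ that anchors a winning cycle $\alpha$ and a losing cycle $\beta$, both in $S$.

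We build paths $x_0,y_0,x_1,y_1,\dots$ in $S$ from $s$ to $s$, each a proper prefix of the next. Let $x_0=\alpha$ and $y_0=\alpha\beta$. Given $x_n$ and $y_n$, proceed in two steps.
\begin{itemize}
\item Write $y_n=x_n\rho$. Extend $\rho$ to a winning cycle $\gamma_n$ in $S$, and let $x_{n+1}=x_n\gamma_n\alpha$.
\item Write $x_{n+1}=y_n\rho'$. Extend $\rho'$ to a losing cycle $\delta_n$ in $S$, and let $y_{n+1}=y_n\delta_n\beta$.
\end{itemize}
All the cycles $\gamma_n$ and $\delta_n$ are anchored at $s$. The two sequences have the same limit
\[
z=\alpha\,\gamma_0\,\alpha\,\gamma_1\,\alpha\dots=\alpha\beta\,\delta_0\,\beta\,\delta_1\,\beta\dots
\]
The first expression inserts winning cycles into the winning path $\alpha^\omega$, so $z$ is winning. The second inserts losing cycles into the losing path $\alpha\beta^\omega$, so $z$ is losing. This is a contradiction.
\end{proof}

So far we have only learned something about cycles. A second use of necklaces takes us to all infinite paths.

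\begin{lemma}\label{lem:infinite}
If all cycles in $S$ through $e$ are winning, then every infinite path in $S$ that takes $e$ infinitely often is winning.
\end{lemma}

\begin{proof}
Let $z=z_0z_1\dots$ be such a path. As $G$ is finite, from some point on $z$ only uses transitions that it takes infinitely often. Two consecutive occurrences of $e$ after this point delimit a cycle $f_0\dots f_{k-1}$ in $S$ with $f_0=e$. This cycle is winning, and each $f_j$ occurs infinitely often in $z$.

We can thus choose positions $i_0<i_1<\dots$ such that $z_{i_j}=f_{j\bmod k}$ and $e$ occurs strictly between $i_j$ and $i_{j+1}$. Let $\gamma_j$ be the factor of $z$ strictly between these two positions. It leads from the target of $f_{j\bmod k}$ to the source of $f_{(j+1)\bmod k}$, which is the same state. So $\gamma_j$ is a cycle in $S$ through $e$, and it is winning.

The path $z$ is obtained by inserting the cycles $\gamma_j$ into the winning path $z_0\dots z_{i_0-1}(f_0\dots f_{k-1})^\omega$. Hence $z$ is winning.
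\end{proof}

\begin{proposition}\label{prop:abstract}
There is a map $p$ from the transitions of $G$ to $\N$ such that an infinite path is winning iff the largest value of $p$ that it sees infinitely often is even.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:dominant} repeatedly, each time removing the transition found. This lists the transitions as $e_1,\dots,e_N$ so that the cycles in $S_i=\{e_i,\dots,e_N\}$ through $e_i$ are all winning or all losing. Let $p(e_i)=2(N-i)$ if they are all winning, and $p(e_i)=2(N-i)+1$ otherwise.

Given an infinite path $z$, let $i$ be least such that $z$ takes $e_i$ infinitely often. The largest priority seen infinitely often is $p(e_i)$, and a suffix of $z$ is in $S_i$. By Lemma~\ref{lem:infinite} and its dual, $z$ is winning iff $p(e_i)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
The graph $\D$ is finite. By Lemma~\ref{lem:absorb}, Proposition~\ref{prop:abstract} applies to it.
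\end{proof}

The equivalence announced in the introduction follows. Theorem~\ref{thm:parity} with $|M|=1$ shows that (a) implies (c). Proposition~\ref{prop:parity} shows that (c) implies (b). Finally, (b) implies (a) because necklaces are finitely branching.

\begin{example}
For $W_0$ and $|M|=1$, every cycle through $a$ is winning. Lemma~\ref{lem:infinite} would then put into $W_0$ every word with infinitely many $a$. Applied to the word $a\,bab\,a\,b^2ab^2\,a\dots\notin W_0$, its proof builds the necklace of Figure~\ref{fig:arenas}(b).

Moreover, $W_0$ is not $\omega$-regular: it has the same ultimately periodic words as ``infinitely many $a$'', yet differs from that language. So no skeleton suffices for $W_0$ on all necklaces.
\end{example}

\begin{corollary}\label{cor:regular}
Let $\Gamma$ be finite. An objective is $\omega$-regular iff it has finitely many residuals and, in each binary one-player arena, the owner has an optimal $\M$-strategy for some skeleton $\M$, which may depend on the arena.
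\end{corollary}

\begin{proof}
An $\omega$-regular objective has finitely many residuals, and by Proposition~\ref{prop:parity} a deterministic parity automaton for it is a skeleton that suffices everywhere.

For the converse we use a disjoint union, as in~\cite{BRV23}. Suppose that no skeleton suffices for Eve on all her necklaces. Choose a counterexample for each of the countably many skeletons. Their disjoint union is a binary one-player arena in which no skeleton suffices, a contradiction. The same holds for Adam. The product of the two skeletons obtained satisfies the hypothesis of Theorem~\ref{thm:parity}.
\end{proof}

\section{Finitely branching games: the lift}\label{sec:lift}

\begin{mdframed}
\begin{theorem}\label{thm:lift}
Assume that $\Gamma$ is finite and $W$ has finitely many residuals, or that $W\in\Dtwo$. If $W$ is $\M$-determined on binary one-player arenas, then $W$ is $\M$-determined on all finitely branching arenas. Under the first assumption, it is $\M$-determined on all arenas.
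\end{theorem}
\end{mdframed}

We will see that, in both cases, $W$ is a parity objective on the transitions of $\D$. This gives strategies that use $\D$ as their memory, but $\D$ may be infinite. We therefore have to show that a strategy can forget the residual. Two conditions make this possible. For $m\in M$, let $R_m$ be the set of residuals $q$ such that $(m,q)$ is a state of $\D$.

\begin{definition}
The objective $W$ is \textbf{$\M$-ordered} if each $R_m$ is totally ordered by inclusion.

It is \textbf{$\M$-reset-stable} if the following holds for all sequences of states $(m_n,q_n)$ of $\D$ and of words $u_n\in\Gamma^+$: if $m_{n+1}=m_nu_n$ and $q_{n+1}\subsetneq q_n\cdot u_n$ for all $n\in\N$, then $u_0u_1u_2\dots\in q_0$.
\end{definition}

The first condition is the usual monotonicity requirement~\cite{GZ05,CFH14,BFRV23}. The second adapts to skeletons the reset-stability that Casares and Ohlmann~\cite{CO26} use for open objectives.

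\begin{lemma}\label{lem:necessary}
If $\M$ suffices for Eve on her binary one-player arenas, then $W$ is $\M$-ordered and $\M$-reset-stable.
\end{lemma}

\begin{proof}
To \emph{add an entry} for a state $(m,q)$ at a vertex $v$ means to add a fresh path into $v$ whose trace leads $\D$ from its initial state to $(m,q)$. If this trace is empty, the entry starts at $v$ itself.

Suppose that $q,q'\in R_m$ are incomparable, and pick $x\in q\setminus q'$ and $x'\in q'\setminus q$. Take a vertex $v$ from which two infinite paths start, with traces $x$ and $x'$. Add entries for $(m,q)$ and $(m,q')$ at $v$. Eve can win from the start of both entries. An $\M$-strategy makes the same choice at $v$ after both, so it loses from one of them. This contradicts the assumption.

Now let $(m_n,q_n)$ and $u_n$ be as in the definition of reset-stability. Pick $y_{n+1}\in(q_n\cdot u_n)\setminus q_{n+1}$ for each $n$. Take vertices $v_0,v_1,\dots$ and a path with trace $u_n$ from $v_n$ to $v_{n+1}$. At each $v_n$ add an entry for $(m_n,q_n)$, and for $n\geq1$ also add an infinite exit path with trace $y_n$.

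From the $n$-th entry Eve can win, by exiting at $v_{n+1}$. For $n\geq1$ she loses from this entry if she exits at $v_n$. So an optimal $\M$-strategy does not exit at $v_n$ when its memory is $m_n$. Started at the entry of $v_0$, it reaches each $v_n$ with memory $m_n$, and thus never exits. Since it wins, $u_0u_1\dots\in q_0$.
\end{proof}

The next lemma is the place where finite branching helps. A player would like to act as if she were in the worst residual from which she still wins. There may be no worst one, but some edge is right for arbitrarily bad ones.

\begin{lemma}\label{lem:forget}
Let $W$ be a parity objective on the transitions of $\D$. Then every vertex of every arena $A$ is winning for one of the players.

Assume further that $W$ is $\M$-ordered and $\M$-reset-stable, and that $A$ is finitely branching or $W$ has finitely many residuals. Then Eve has an optimal $\M$-strategy in $A$.
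\end{lemma}

\begin{proof}
Consider the product of $A$ and $\D$. Its vertices are the triples $(v,m,q)$, owned by the owner of $v$. Each edge $(v,c,v')$ of $A$ gives an edge from $(v,m,q)$ to $(v',mc,q\cdot c)$, which gets the priority of the corresponding transition of $\D$. A play from $(v,m,q)$ satisfies the parity condition iff its trace is in $q$. So the game from $v$ in $A$ is the same as the parity game from $(v,\minit,W)$, and Proposition~\ref{prop:parity} gives the first claim.

Let $Z$ be Eve's winning region in the product, and let $\sigma$ be a positional strategy that wins from all of $Z$. Plays that start in $Z$ and follow $\sigma$ stay in $Z$. Let $Z(v,m)=\{q\in R_m\mid(v,m,q)\in Z\}$, which is a chain.

\emph{The strategy.} Let $v\in V_E$ and suppose that $Z(v,m)\neq\emptyset$. Divide $Z(v,m)$ into classes according to the edge of $A$ that $\sigma$ chooses at $(v,m,q)$. There are finitely many classes. We claim that some class $K$ is \emph{coinitial}, meaning that every $q\in Z(v,m)$ includes a member of $K$. Otherwise each class $K$ has a witness $q_K\in Z(v,m)$ that includes no member of $K$, and the smallest of these witnesses belongs to no class.

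Let $K(v,m)$ be a coinitial class, and let $\sigma'(v,m)$ be the corresponding edge. Define $\sigma'$ arbitrarily on the other pairs. This is an $\M$-strategy. For $v\in V_A$, set $K(v,m)=Z(v,m)$.

\emph{It is optimal.} Let $v_0c_0v_1c_1\dots$ be a play that follows $\sigma'$ from a vertex where Eve can win, and let $m_n=\minit c_0\dots c_{n-1}$. We define residuals $q_n\in K(v_n,m_n)$ by induction. Since $W\in Z(v_0,m_0)$, we can choose $q_0\subseteq W$.

Suppose that $q_n$ is defined. The step from $(v_n,m_n,q_n)$ to $(v_{n+1},m_{n+1},q_n\cdot c_n)$ follows $\sigma$, so $q_n\cdot c_n\in Z(v_{n+1},m_{n+1})$. If this residual is in $K(v_{n+1},m_{n+1})$, take it as $q_{n+1}$. Otherwise use coinitiality to choose $q_{n+1}\subsetneq q_n\cdot c_n$ in $K(v_{n+1},m_{n+1})$, and call $n+1$ a \emph{reset}. By induction, $q_n\subseteq W\cdot c_0\dots c_{n-1}$ for all $n$. There are two cases.
\begin{itemize}
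\item There is no reset after some time $N$. Then the triples $(v_n,m_n,q_n)$ for $n\geq N$ form a play that starts in $Z$ and follows $\sigma$. So $c_Nc_{N+1}\dots\in q_N\subseteq W\cdot c_0\dots c_{N-1}$.
\item There are infinitely many resets $n_1<n_2<\dots$. Let $n_0=0$ and $u_j=c_{n_j}\dots c_{n_{j+1}-1}$. Then $q_{n_{j+1}}\subsetneq q_{n_j}\cdot u_j$ for all $j$, and reset-stability gives $u_0u_1\dots\in q_0\subseteq W$.
\end{itemize}
In both cases $c_0c_1\dots\in W$.
\end{proof}

The next lemma is a form of Hausdorff's analysis of $\Dtwo$ sets (see~\cite{Kec95}, and~\cite{Sta83} for finitely many residuals). We include a proof.

\begin{lemma}\label{lem:delta}
If $W\in\Dtwo$, then for every $\M$ it is a parity objective on the transitions of $\D(\M,W)$.
\end{lemma}

\begin{proof}
For a set $X$ of residuals and $q\in X$, let $[X]_q$ be the closed set of words $x$ such that $q\cdot u\in X$ for every prefix $u$ of $x$. Let $X'$ be the set of $q\in X$ such that $[X]_q$ meets both $q$ and its complement. Let $X_0$ be the set of all residuals, let $X_{\alpha+1}=X_\alpha'$, and take intersections at limit ordinals.

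First, $q\cdot c\in X_\alpha$ implies $q\in X_\alpha$. This follows by induction on $\alpha$. For the successor step, if $q\cdot c\in X_{\alpha+1}$, then $q\in X_\alpha$ and $c\,[X_\alpha]_{q\cdot c}\subseteq[X_\alpha]_q$, so $q\in X_{\alpha+1}$.

Second, $X_\alpha$ is eventually empty. Otherwise there is a non-empty $X$ with $X'=X$. Take $q\in X$, so that $F=[X]_q$ is closed and non-empty. If $u$ is a prefix of a word of $F$, then $q\cdot u\in X'$, so $u$ extends both to a word of $F\cap q$ and to a word of $F\setminus q$. These two disjoint sets are therefore dense in $F$. Both are $\Ptwo$, since $q$ is a continuous preimage of $W$. This contradicts the Baire category theorem in the complete metric space $F$.

Hence every residual $q$ has a \emph{rank}, the ordinal $\alpha$ with $q\in X_\alpha\setminus X_{\alpha+1}$. Call $q$ \emph{good} if $[X_\alpha]_q$ meets $q$, in which case $[X_\alpha]_q\subseteq q$. Give priority $2$ to the transitions that leave a state with a good residual, and priority $1$ to the others.

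Consider a path of $\D$ with residuals $q_0,q_1,\dots$ and trace $c_0c_1\dots$. By the first point the ranks never increase, so they are equal to some $\alpha$ from some time $N$ on. For $n\geq N$ we have $c_nc_{n+1}\dots\in[X_\alpha]_{q_n}$. So $q_n$ is good iff $c_nc_{n+1}\dots\in q_n$, that is, iff the path is winning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
By Theorem~\ref{thm:parity} in the first case and Lemma~\ref{lem:delta} in the second, $W$ is a parity objective on the transitions of $\D$. So is its complement. Apply Lemmas~\ref{lem:necessary} and~\ref{lem:forget} to both.
\end{proof}

For $\Dtwo$ objectives, the argument for one player makes no assumption on the other. Lemmas~\ref{lem:necessary}, \ref{lem:forget} and~\ref{lem:delta} thus give a one-sided lift, together with a characterization.

\begin{corollary}\label{cor:onesided}
For $W\in\Dtwo$ and any skeleton $\M$, the following are equivalent:
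\begin{enumerate}
\item $\M$ suffices for Eve on her binary one-player arenas.
\item $\M$ suffices for Eve on all finitely branching arenas.
\item $W$ is $\M$-ordered and $\M$-reset-stable.
\end{enumerate}
\end{corollary}

\section{Finitely branching games: a counterexample}\label{sec:fail}

\begin{mdframed}
\begin{theorem}\label{thm:fail}
There is an objective $W\in\Stwo$ over three colors such that:
\begin{enumerate}
\item $W$ is positionally determined on all finitely branching one-player arenas.
\item In some binary two-player arena, Eve wins from a vertex from which no finite-memory strategy wins, even if the memory may read edges instead of colors.
\end{enumerate}
\end{theorem}
\end{mdframed}

The complement of $W$ is a counterexample in $\Ptwo$, so the class $\Dtwo$ in Theorem~\ref{thm:lift} cannot be replaced by the next Borel class on either side.

The idea is to compare the play with an aperiodic word. A finitely branching arena has optimal moves for this comparison. A tie can only happen along a play that never repeats a vertex, and a lone player can follow such a play positionally. This leaves us almost free to choose how ties are broken.

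Let $\Gamma=\{a,b,c\}$. Let $h$ be the letter-to-letter map with $h(a)=h(b)=0$ and $h(c)=1$, and let
\[
t=t_0t_1t_2\dots=0^2\,1\,0^4\,1\,0^6\,1\dots
\]
As $t$ is not ultimately periodic, its suffixes $t_nt_{n+1}\dots$ are pairwise distinct. A \textbf{tie-breaker} is a set $T\subseteq h^{-1}(t)$ such that two words of $h^{-1}(t)$ that differ in finitely many positions are both in $T$ or both outside $T$. With $<_\lex$ the lexicographic order on $\{0,1\}^\omega$, define
\[
W_T=\{x\in\Gamma^\omega\mid h(x)>_\lex t\}\cup T .
\]

\begin{lemma}\label{lem:oneplayer}
For every tie-breaker $T$, the objective $W_T$ is positionally determined on finitely branching one-player arenas.
\end{lemma}

\begin{proof}
The complement of $W_T$ has the same form, with the order of $0$ and $1$ reversed and with the tie-breaker $h^{-1}(t)\setminus T$. So it is enough to consider an arena of Eve.

Call \emph{image} of a play the image of its trace under $h$. By K\"onig's lemma, the images of the plays from a vertex $v$ form a non-empty closed set. This set has a lexicographically greatest element $\mu(v)$. Every edge $(v,d,v')$ satisfies $h(d)\mu(v')\leq_\lex\mu(v)$, and we call the edge \emph{tight} if equality holds. A play from $v$ has image $\mu(v)$ iff all its edges are tight. In particular, a tight edge leaves every vertex.

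Any strategy that only uses tight edges wins from all $v$ with $\mu(v)>_\lex t$, and no strategy wins from $v$ if $\mu(v)<_\lex t$. It remains to handle the set $I$ of vertices $v$ with $\mu(v)=t$ from which Eve can win.

Let $V_n=\{v\mid\mu(v)=t_nt_{n+1}\dots\}$. These sets are pairwise disjoint, and tight edges lead from $V_n$ to $V_{n+1}$. For each $i\in I$ fix a winning play $\pi_i$ from $i$. Its image must be $t$. So its trace is in $T$, its edges are tight, and it is in $V_n$ at time $n$ and at no other time.

Well-order $I$. If $v$ lies on some $\pi_i$, let $\iota(v)$ be the least such $i$, and let $\sigma(v)$ be the edge that $\pi_{\iota(v)}$ takes at $v$. At other vertices, let $\sigma$ choose any tight edge.

Along the play of $\sigma$ from a vertex of $I$, the index $\iota$ is defined and never increases, so it is eventually equal to some $j$. This play is also in $V_n$ at time $n$. Hence, for all large $n$, its $n$-th edge is the $n$-th edge of $\pi_j$. Its trace has image $t$ and differs from the trace of $\pi_j$ in finitely many positions, so it is in $T$.
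\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Every word of $h^{-1}(t)$ can be written uniquely as $u_1u_1'\,c\,u_2u_2'\,c\dots$ with $u_n,u_n'\in\{a,b\}^n$. Let $T$ consist of those with $u_n'=u_n$ for all but finitely many $n$. This is a tie-breaker and a countable union of closed sets. The set $W=W_T$ is the union of $T$ and an open set, so it is in $\Stwo$. The first item is Lemma~\ref{lem:oneplayer}.

Let $B$ be the arena with vertex set $\N$ and an edge $(k,d,k+1)$ for each color $d$ with $h(d)=t_k$. It is binary, and every play from $0$ has image $t$. Adam owns the vertices where the letters of the words $u_n$ are chosen, and Eve owns the others. Eve wins from $0$ by copying each $u_n$.

Consider a strategy of Eve with $\ell$ memory states. She chooses all letters of $u_n'$, so $u_n'$ is determined by her memory state at the vertex where $u_n$ ends. For each $n$ there are thus at most $\ell$ words that she can produce as $u_n'$. Whenever $2^n>\ell$, Adam chooses a word $u_n$ that is not one of them. Then $u_n'\neq u_n$ for all large $n$, and Adam wins.
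\end{proof}

\begin{example}\label{ex:lex}
The objective $W_\emptyset$ is open. By Lemma~\ref{lem:oneplayer} and Theorem~\ref{thm:lift}, it is positionally determined on all finitely branching arenas. Distinct suffixes of $t$ give distinct residuals, so it is not $\omega$-regular. The assumption on residuals is therefore needed in Theorem~\ref{thm:parity} and Corollary~\ref{cor:regular}.
\end{example}

\section{Additional remarks}\label{sec:remarks}

\textbf{Colored vertices: }An arena is vertex-colored if all edges that leave a given vertex have the same color. The characterization of~\cite{BLR26} also survives the restriction to finite branching.

\begin{proposition}
Let $\Gamma$ be finite and let $W$ be prefix-independent and positionally determined on vertex-colored necklace arenas. Then there is $p\colon\Gamma^2\to\N$ such that $x\in W$ iff $\limsup_ip(x_i,x_{i+1})$ is even.
\end{proposition}

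\begin{proof}
Let $G$ have state set $\Gamma$ and, for all $d,d'\in\Gamma$, one transition from $d$ to $d'$, with color $d$. Infinite paths of $G$ correspond to infinite words, and we call a path winning if its trace is in $W$. A necklace built from paths and cycles of $G$ as in Lemma~\ref{lem:absorb} is vertex-colored. A positional strategy follows its thread or stays in one bead. So, as in that lemma, both winning and losing paths absorb beads, and Proposition~\ref{prop:abstract} applies.
\end{proof}

Conversely, such objectives are positionally determined on all vertex-colored arenas~\cite{BLR26}.

\medskip
\noindent\textbf{Determinacy: }In the lifts of Section~\ref{sec:known}, the existence of a winner is part of the conclusion. With finite branching, even this part can fail.

\begin{proposition}
Some objective over three colors is positionally determined on finitely branching one-player arenas, while neither player has a winning strategy from vertex $0$ of the arena $B$.
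\end{proposition}

\begin{proof}
We adapt the classical diagonal construction of an undetermined game. Divide $h^{-1}(t)$ into classes of words that differ in finitely many positions. Each class is countable. List the strategies of both players in $B$ in order type $2^{\aleph_0}$. Each of them allows $2^{\aleph_0}$ traces from $0$, so we can choose in turn, for each strategy, one of its traces in a class not chosen before. Let $T$ be the union of the classes chosen for Adam's strategies. Every strategy loses some play for $W_T$, and Lemma~\ref{lem:oneplayer} applies.
\end{proof}

\noindent\textbf{Topological complexity: }On arbitrary arenas, a positionally determined objective over finitely many colors is $\omega$-regular~\cite{BRV23}. One could hope that finite branching only adds simple objectives like $W_\emptyset$. It does not.

\begin{proposition}\label{prop:borel}
There are objectives over $\{0,1\}$ of arbitrarily high Borel rank that are positionally determined on all finitely branching two-player arenas.
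\end{proposition}

\begin{proof}
Let $f(x)=\sum_{i\geq0}(2/3)^ix_i\in[0,3]$, let $r=\sqrt2$, and let $K=f^{-1}(r)$. Define $r_\varepsilon=r$ and $r_{ud}=\frac32(r_u-d)$ for $u\in\{0,1\}^*$ and $d\in\{0,1\}$. These numbers are irrational, and $x\in K$ iff $0<r_u<3$ for all prefixes $u$ of $x$.

The numbers $r_u$ are pairwise distinct. Indeed, if $r_u=r_{u'}$, then $|u|=|u'|$ because $r$ is irrational. Then $u=u'$, because $2/3$ is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$.

If $1<r_u<2$, both digits keep the number in $(0,3)$. From $(0,1)$, repeating the digit $0$ leads into $(1,2)$, and from $(2,3)$, repeating the digit $1$ does. So the closed set $K$ is non-empty and has no isolated point (compare~\cite{EJK90}). Hence it has Borel subsets $T$ of arbitrarily high rank~\cite{Kec95}. Let $W=\{x\mid f(x)>r\}\cup T$, so that $W\cap K=T$.

Consider a finitely branching arena. By the contraction principle there is a bounded function $\nu$ such that $\nu(v)$ is the maximum (for $v\in V_E$) or the minimum (for $v\in V_A$) of $d+\frac23\nu(v')$ over the edges $(v,d,v')$. Call an edge \emph{tight} if it attains this value. A play $v_0x_0v_1x_1\dots$ satisfies
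\[
f(x)-\nu(v_0)=\sum_{n\geq0}(2/3)^n\Bigl(x_n+\tfrac23\nu(v_{n+1})-\nu(v_n)\Bigr).
\]
So if Eve only uses tight edges, she wins whenever $\nu(v_0)>r$. She also wins when $\nu(v_0)=r$ and Adam takes an edge that is not tight. The dual holds for Adam. It remains to treat the starting vertices with $\nu=r$ in the subarena of tight edges. There, one of the players wins by Borel determinacy~\cite{Mar75}. By symmetry, we only construct Eve's positional strategy.

A tight history with trace $u$ from such a vertex ends in a vertex with $\nu=r_u$. So \emph{its trace is determined by its last vertex}. Well-order the set $I$ of such starting vertices from which Eve wins in the subarena, and fix a winning strategy $\sigma_i$ in the subarena for each $i\in I$. Order the edges that leave each vertex.

If some tight history from some $i\in I$ follows $\sigma_i$ and ends in $v$, let $\iota(v)$ be the least such $i$. Let $\eta(v)$ be the lexicographically least such history from $\iota(v)$; there are finitely many, all of the same length. If $v\in V_E$, let $\sigma(v)=\sigma_{\iota(v)}(\eta(v))$. At her other vertices, let $\sigma$ choose any tight edge.

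Take a tight play from $I$ that follows $\sigma$, with vertices $v_n$ and edges $e_n$. The history $\eta(v_n)e_n$ follows $\sigma_{\iota(v_n)}$. So $\iota(v_n)$ never increases and is eventually equal to some $j$. From then on, $\eta(v_{n+1})$ is lexicographically at most $\eta(v_n)e_n$. By finite branching, for each $k$ the first $k$ edges of $\eta(v_n)$ are eventually constant. The histories $\eta(v_n)$ thus converge to a play from $j$ that follows $\sigma_j$, and Eve wins that play. It has the same trace as ours, because $\eta(v_n)$ and $e_0\dots e_{n-1}$ end in the same vertex.
\end{proof}

\noindent\textbf{Infinite alphabet: }The finiteness of $\Gamma$ cannot be dropped from Theorem~\ref{thm:parity}. The min-parity objective with priorities in $\N$ of Gr\"adel and Walukiewicz~\cite{GW06} is prefix-independent and is not a generalized parity objective. Yet it is positionally determined on finitely branching arenas, as discussed in~\cite{CN06,BRV23}.

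\section{Related works and future directions}\label{sec:rel}

The closest results are the classifications of~\cite{CN06,Kop08,BRV23,BLR26}. Over finitely many colors and residuals, we reach their conclusions from a hypothesis on arenas of degree two. Obtaining a contradiction from two factorizations of one word goes back to~\cite{CN06}, and removing a dominant color at each step is in the spirit of Zielonka's analysis of Muller objectives~\cite{Zie98}. Anchored cycles and their regluing are taken from~\cite{BLR26}. What is new is the reduction to bead insertion, through the alternating construction of Lemma~\ref{lem:dominant} and through Lemma~\ref{lem:infinite}.

Playing as if from a worst residual is the method of Colcombet, Fijalkow and Horn~\cite{CFH14} for closed objectives. Skeletons for regular open and closed objectives are characterized in~\cite{BFRV23}. Casares and Ohlmann~\cite{CO26} characterize positional open and closed objectives on arbitrary arenas, where the residuals have to be well-ordered, and they prove a one-sided lift for positional $\omega$-regular objectives. Bouyer, Le Roux and Thomasset~\cite{BLT22} obtain finite-memory strategies for $\Dtwo$ objectives under a well-quasi-order assumption. Corollary~\ref{cor:onesided} needs no well-foundedness, which is why it covers objectives such as $W_\emptyset$.

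We do not characterize \emph{all} objectives that are positionally determined on finitely branching arenas, and Proposition~\ref{prop:borel} shows that they are not confined to any level of the Borel hierarchy. In the arena $B$, a positional strategy is in effect a strategy with a step counter, so such a characterization should be related to the step-counter strategies studied in~\cite{BIPTV24}.

Our necklaces and the arena $B$ are in general not pushdown graphs. This raises an \emph{open question}: does the lift hold on pushdown arenas? One may also ask what remains of Theorem~\ref{thm:lift} in finitely branching stochastic games.

\section{Conclusion}\label{sec:conc}

\textbf{Further remarks: }The proof of Theorem~\ref{thm:parity} only asks for strategies that win from the first vertex of a necklace. The requirement that one strategy win from all winning vertices is used in Lemma~\ref{lem:necessary} and Corollary~\ref{cor:regular}. The counterexample meets this stronger requirement in one-player arenas, and its failure in the two-player arena concerns a single vertex.

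\textbf{Discussion: }On arbitrary arenas, infinite branching serves two purposes: it forces the set of residuals to be finite, and it turns the objective into a parity objective on transitions. Over finitely many colors, it is only needed for the first. Once the residuals are finite in number, necklaces can replace hubs. With infinitely many residuals, a play may never return to an anchor, and one-player arenas say too little about such plays. This is why the lift, which holds for finite arenas and for arbitrary arenas, fails for the class between them.

\end{document}
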